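# A maximum principle proof of regularity and phase separation in the two-phase fractional obstacle problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Allen, Lindgren and Petrosyan proved optimal regularity for the two-phase fractional obstacle problem, and showed that the two phases cannot touch when the weight exponent $a$ is nonnegative. We give a short direct proof of both theorems, using difference quotients, the maximum principle and one quadratic polynomial. In the critical case $a=0$, the tangential Lipschitz constant drops by a fixed amount at every scale containing both phases. The proof also gives the sharp order of the distance between the phases.

## 1. Introduction

Let $n\ge2$, $a\in(-1,1)$ and $\lambda_\pm>0$, and put $\lambda=\lambda_++\lambda_-$. Write $X=(x,y)\in\mathbb R^{n-1}\times\mathbb R$. For an open set $D\subset\mathbb R^n$, put $D^+=D\cap\{y>0\}$ and $D'=D\cap\{y=0\}$. Consider
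$$
J(u)=\int_{D^+}y^a|\nabla u|^2\,dX+2\int_{D'}(\lambda_+u^++\lambda_-u^-)\,dx .
$$
A *test function* is an element of $W^{1,2}(D^+,y^a)$ vanishing outside a compact subset of $D^+\cup D'$. We call $u\in W^{1,2}(D^+,y^a)$ a *minimizer* in $D$ if $J(u)\le J(u+\varphi)$ for every test function $\varphi$. The free boundaries $\Gamma^\pm$ are the relative boundaries in $D'$ of the phases $\{\pm u(\cdot,0)>0\}$.

Constants $c,C>0$ depend only on $n$ and $a$, unless stated otherwise.

**Theorem.** *Let $u$ be a minimizer in $B_1$, and let $M$ be the smaller of $\|u\|_{L^2(B_1^+)}$ and $\|u\|_{L^2(B_1^+,y^a)}$.*

**(A) Optimal regularity.** *We have*
$$
\|u\|_{C^{0,1-a}(\overline{B_{1/2}^+})}\le C(M+\lambda)\quad\text{if }a\ge0,
\qquad
\|u\|_{C^{1,-a}(\overline{B_{1/2}^+})}\le C(M+\lambda)\quad\text{if }a<0 .
$$

**(B) Separation.** *If $a\ge0$, then $\Gamma^+\cap\Gamma^-=\emptyset$. More precisely, if $p\in B'_{1/2}$, $q\in B_1'$ and $u(p,0)>0>u(q,0)$, then*
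$$
|p-q|\ge
\begin{cases}
c\,(1+M/\lambda)^{-1/a}, & a>0,\\[2pt]
c\,e^{-CM/\lambda}, & a=0.
\end{cases}
$$

For $z\in D'$, the rescaling $r^{a-1}u(z+rX)$ is again a minimizer, with the same $\lambda_\pm$. A covering argument therefore gives the regularity estimates on every compact subset of $D^+\cup D'$, and the separation in every domain $D$.

### Previous results

Apart from the explicit dependence of the constants, this is the theorem of Allen, Lindgren and Petrosyan [1, Theorems 1.2, 1.3 and 9.1 of the arXiv version]. Their regularity proof uses preliminary Hölder estimates, a compactness argument, a Liouville theorem and, for $a=0$, the Alt–Caffarelli–Friedman monotonicity formula. Their separation proof adds Steiner symmetrization, the Almgren and Weiss monotonicity formulas, and a classification of global minimizers.

Several later papers treat variants of the case $a=0$.

- Allen and Shi [2] proved separation for the parabolic problem.
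- Caffarelli, Cagnetti and Figalli [5] gave an approach without monotonicity formulas, for a cohesive zone model in a strip with $C^{2,\beta}$ boundary data. It proceeds through a coupled semiconvexity estimate for the two phases, then differentiability at two-phase points, and then barriers.
- Colombo and Figalli [7, Appendix B] found and repaired a gap in [5], and proved separation with a nonzero obstacle.

These variants are not treated here.

### What is new

The proof below is local and covers the full range of $a$ in [1]. It uses no monotonicity formula, blow-up, Liouville theorem, symmetrization or semiconvexity estimate. Its only outside inputs are textbook facts about Sobolev functions and linear elliptic equations.

The main new step is Proposition 3(b), an additive decay estimate for the tangential Lipschitz constant. To my knowledge the explicit bounds in (B) are also new. Section 5, which is not needed for the proof, shows that they are sharp.

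The other devices are known. Tangential difference quotients are classical for monotone boundary conditions [3], and comparison with translates gives the Lipschitz bound in [5, §3]. The conjugate equation for $y^au_y$ comes from [6] and is also used in [1]. Quadratic barriers in cylinders are standard for the Signorini problem [4].

## 2. Preliminaries

### The linear estimate

For $|\beta|<1$, call $v\ge0$ a *$\beta$-subsolution* if its even reflection in $y$ is a weak subsolution of $\operatorname{div}(|y|^\beta\nabla v)=0$. Local boundedness and the Caccioppoli inequality ([8]; [9, Chapter 3]) state that a $\beta$-subsolution in $B_R$ satisfies
$$
\sup_{B_r^+}v+\|\nabla v\|_{L^2(B_r^+,y^\beta)}
\le C(n,\beta,s,r,R)\,\|v\|_{L^s(B_R^+,y^\beta)}
\qquad(0<r<R,\ s>0).
\tag{1}
$$

### Flux

We say that $w\in W^{1,2}(D^+,y^a)$ *has flux* $f\in L^\infty(D')$ if
$$
-\int_{D^+}y^a\nabla w\cdot\nabla\varphi=\int_{D'}f\varphi
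\qquad\text{for every test function }\varphi .
$$
This is the weak form of $\operatorname{div}(y^a\nabla w)=0$ in $D^+$ with $y^aw_y=f$ on $D'$. In particular, $w$ is smooth in $D^+$. The two explicit functions we need are
$$
\rho(y)=\frac{y^{1-a}}{1-a},
\qquad
P(x,y)=|x|^2-\kappa y^2,\quad\text{where }\kappa=\frac{n-1}{1+a}.
$$
They have flux $1$ and $0$, respectively.

**Lemma 1.** *A minimizer $u$ has a flux $f$, and almost everywhere on $D'$,*
$$
-\lambda_-\le f\le\lambda_+,\qquad
f=\lambda_+\ \text{ where }u>0,\qquad
f=-\lambda_-\ \text{ where }u<0.
\tag{2}
$$

*Proof.* The right derivative of $J(u+t\varphi)$ at $t=0$ is nonnegative. Hence
$$
-\int_{D^+}y^a\nabla u\cdot\nabla\varphi
\le\lambda_+\int_{\{u>0\}}\varphi-\lambda_-\int_{\{u<0\}}\varphi
+\int_{\{u=0\}}(\lambda_+\varphi^++\lambda_-\varphi^-),
$$
where the sets on the right lie in $D'$. Applying this to $\pm\varphi$ bounds the absolute value of the left side by $\lambda\|\varphi\|_{L^1(D')}$. So the left side equals $\int_{D'}f\varphi$ for some $f\in L^\infty(D')$. The resulting inequality for $\int_{D'} f\varphi$ extends by density to all $\varphi\in L^1(D')$, which gives (2). ∎

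Let $Q=B_1'\times(0,1)$. Its *top* and *side* are the parts of $\partial Q$ where $y=1$ and $|x|=1$, respectively.

**Lemma 2.** *Suppose that $w$ has flux $f$, and that $f\ge0$ almost everywhere on $\{w(\cdot,0)>0\}$.*

*(i) The function $w^+$ is an $a$-subsolution.*

*(ii) If $D^+=Q$, and $w$ is continuous on $\overline Q$ with a positive maximum, then that maximum is attained on the top or the side.*

*Proof.* (i) Let $0\le\varphi\in C_c^\infty(D)$ and $\theta_\varepsilon=\min(w^+/\varepsilon,1)$. Test with $\varphi\theta_\varepsilon$. Since $f\theta_\varepsilon\ge0$ and $\nabla w\cdot\nabla\theta_\varepsilon\ge0$, we get $\int y^a\theta_\varepsilon\nabla w\cdot\nabla\varphi\le0$. Let $\varepsilon\to0$.

(ii) Let $k>0$ exceed the maximum of $w$ over the top and side. Testing with $(w-k)^+$ gives $\int_Qy^a|\nabla(w-k)^+|^2\le0$. Thus $w\le k$. ∎

## 3. Proof of (A)

In Steps 1 and 2, "locally" means in $B_r^+$ for each $r<1$, with constants that also depend on $r$.

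**Step 1: tangential derivatives.** By (2) and Lemma 2(i), both $u^+$ and $u^-$ are $a$-subsolutions. Hölder's inequality gives $\|u\|_{L^{1+a}(B_1^+,y^a)}\le CM$. (For the unweighted norm in the definition of $M$, use that $y^{2a/(1-a)}$ is integrable.) By (1),
$$
\sup|u|+\|\nabla u\|_{L^2(y^a)}\le CM\qquad\text{locally}.
$$

Let $e\in\mathbb R^{n-1}\times\{0\}$ be a unit vector. For small $t>0$, put
$$
w_t(X)=\frac{u(X+te)-u(X)}{t}.
$$
By (2), $u(x+te,0)>u(x,0)$ implies $f(x+te)\ge f(x)$, for almost every $x$. So $w_t^+$ is an $a$-subsolution by Lemma 2(i). The weight does not depend on $x$, so the energy bound gives $\|w_t\|_{L^2(y^a)}\le CM$ locally. Apply (1) and let $t\to0$. Since $e$ is arbitrary,
$$
|\nabla_xu|\le CM\qquad\text{locally}.
\tag{3}
$$

If $a=0$, the even reflection of $w_t^+$ is subharmonic. By dominated convergence, its mean value inequality passes to the limit. Writing $u_e=\partial_eu$, reflected evenly, we obtain
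$$
u_e(X)\le\frac1{|B_r|}\int_{B_r(X)}(u_e)^+
\qquad\text{if }a=0,\ X\in B_1^+,\ \overline{B_r(X)}\subset B_1 .
\tag{4}
$$

**Step 2: the normal derivative.** Let $u^\varepsilon$ and $f^\varepsilon$ be the mollifications of $u$ and $f$ in the variable $x$ only. Then $u^\varepsilon$ has flux $f^\varepsilon$, and $|f^\varepsilon|\le\max(\lambda_+,\lambda_-)<\lambda$. For $y>0$, the function $g=y^a\partial_yu^\varepsilon$ satisfies
$$
g_y=-y^a\Delta_xu^\varepsilon,
\qquad
\operatorname{div}(y^{-a}\nabla g)=\Delta_x\partial_yu^\varepsilon-\partial_y\Delta_xu^\varepsilon=0 .
$$
For fixed $\varepsilon$, the function $\Delta_xu^\varepsilon$ is locally bounded. Since $y^a$ is integrable, the first identity shows that $g$ extends continuously to $y=0$. Integration by parts identifies its boundary value as $f^\varepsilon$.

Thus $(|g|-\lambda)^+$ vanishes near $\{y=0\}$. For $y>0$ it is a convex function of a solution, so it is a $(-a)$-subsolution. Moreover,
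$$
\|g\|_{L^2(y^{-a})}=\|\partial_yu^\varepsilon\|_{L^2(y^a)}\le CM\qquad\text{locally}.
$$
Apply (1) with $\beta=-a$ and let $\varepsilon\to0$. This gives
$$
y^a|u_y|\le\lambda+CM\qquad\text{locally}.
\tag{5}
$$

**Step 3: integration.** If $a\ge0$, integrating (3) horizontally and (5) vertically proves (A).

Let $a<0$ and put $A=M+\lambda$. By (3) and (5), $|\nabla u|\le CA$ in $B_{1/2}^+$. The function $y^au_y$ satisfies (5) and solves the scale-invariant equation $\operatorname{div}(y^{-a}\nabla\,\cdot\,)=0$. Interior estimates in balls of radius comparable to $y$ give
$$
|D^k(y^au_y)|\le CAy^{-k}\quad(k=0,1,2)\qquad\text{in }B_{1/2}'\times(0,3/4].
$$
Hence $|\partial_yD^2u|\le CAy^{-2-a}$ there. Integrate downwards from $y=3/4$, where $|D^2u|\le CM$ by interior estimates. We obtain
$$
|D^2u|\le CAy^{-1-a}\qquad\text{in }B_{1/2}'\times(0,3/4].
$$
Given $X,Z\in B_{1/2}^+$, put $\delta=|X-Z|/4$. Integrating along the polygonal path through $X$, $X+\delta e_n$, $Z+\delta e_n$, $Z$ gives
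$$
|\nabla u(X)-\nabla u(Z)|
\le CA\Big(2\int_0^\delta t^{-1-a}\,dt+4\delta\cdot\delta^{-1-a}\Big)
\le CA|X-Z|^{-a}.
$$
This proves (A). ∎

## 4. Proof of (B)

By (A), minimizers are continuous up to $\{y=0\}$. In particular, bounds on $|\nabla_xu|$ in $\{y>0\}$ give the same Lipschitz bounds on $\{y=0\}$.

**Proposition 3.** *Let $u$ be a minimizer in $B_R$ for some $R>6$, and put $L=\sup_{B_6^+}|\nabla_xu|$.*

*(a) If $u(\cdot,0)$ takes both signs in $B_1'$, then $L\ge c\lambda$.*

*(b) If $a=0$ and $u(0)=0$, then*
$$
\sup_{B_1^+}|\nabla_xu|\le L-c\min(L,\lambda).
$$

*Proof of (a).* Since $u(\cdot,0)$ is not constant in $B_1'$, we have $L>0$. Choose $p\in B_1'$ with $u(p,0)>0$, and define on $\overline Q$
$$
w(x,y)=u(p+x,y)-\lambda_+\rho(y)-2LP(x,y).
$$
Where $w(x,0)>0$ we have $u(p+x,0)>0$, so the flux of $w$ vanishes there. Also $w(0)>0$. The maximum of $w$ cannot be attained on the side, because
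$$
w(x,y)\le w(0,y)+L-2L<w(0,y)\qquad\text{when }|x|=1 .
$$
By Lemma 2(ii), it is attained at a point $(x,1)$ of the top. Since $|p+x|\le2$,
$$
0<w(x,1)\le u(0,1)+2L-\frac{\lambda_+}{1-a}+2\kappa L .
$$
The same argument for $-u$, starting from a point of the negative phase, gives
$$
0<-u(0,1)+2L-\frac{\lambda_-}{1-a}+2\kappa L .
$$
Adding the two inequalities yields $\lambda<4(1-a)(1+\kappa)L$. ∎

*Proof of (b).* We show that the slope in a given direction must fall short of $L$ on average, and then apply the mean value inequality. The harmonic polynomial
$$
b=1-P-ny=1-|x|^2+(n-1)y^2-ny
$$
has flux $-n$. It satisfies $b(x,0)\le b(0)=1$, and $b\le0$ on the top and side of $Q$.

Fix a tangential unit vector $e$, put $\mu=\min(L,\lambda/n)$, and define on $\overline Q$
$$
w(X)=u(X+2e)-u(X-2e)-4L+\mu b(X).
$$
On the top and side, $w\le\mu b\le0$. At a point where $w(x,0)>0$, we have
$$
u(x+2e,0)-u(x-2e,0)>4L-\mu\ge3L .
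$$
But $u(0)=0$ gives $|u(x\pm2e,0)|\le3L$. Therefore
$$
u(x+2e,0)>0>u(x-2e,0).
$$
By (2), the flux of $w$ on $\{w(\cdot,0)>0\}$ equals $\lambda_++\lambda_--n\mu\ge0$. Lemma 2(ii) now gives $w\le0$, that is,
$$
\int_{-2}^2\big(L-u_e(X+te)\big)\,dt\ge\mu\,b(X)\qquad(X\in Q).
$$
The integrand is nonnegative, and $Q+te\subset B_4^+$ for $|t|\le2$. Integrating over the nonempty open set $Q\cap\{b>0\}$, we obtain
$$
\int_{B_4^+}(L-u_e)\ge c\mu .
$$

Since $|u_e|\le L$, we have $L-(u_e)^+\ge\frac12(L-u_e)\ge0$ almost everywhere in $B_6$. If $X\in B_1^+$, then $B_4\subset B_5(X)\subset B_6$. So (4), rescaled to $B_R$, gives
$$
L-u_e(X)\ge\frac1{|B_5|}\int_{B_5(X)}\big(L-(u_e)^+\big)
\ge\frac1{2|B_5|}\int_{B_4^+}(L-u_e)\ge c\mu .
$$
As $X$ and $e$ are arbitrary, (b) follows. ∎

**Conclusion.** Let $p,q$ be as in (B), and put $d=|p-q|$. We may assume $d\le1/30$. Choose a zero $z$ of $u(\cdot,0)$ on the segment between $p$ and $q$, and set
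$$
L(r)=\sup_{B_r^+(z)}|\nabla_xu| .
$$
Since $B_{1/5}(z)\subset B_{3/4}$, estimate (3) gives $L(1/5)\le CM$.

For $d\le r\le1/30$, the minimizer $r^{a-1}u(z+rX)$ vanishes at the origin and takes both signs in $B_1'$. By Proposition 3(a),
$$
c\lambda\le r^aL(6r)\le CMr^a .
\tag{6}
$$
If $a>0$, taking $r=d$ proves the required bound.

If $a=0$, then (6) and Proposition 3(b) give
$$
L(r)\le L(6r)-c\lambda\qquad(d\le r\le1/30).
$$
Let $k$ be the largest integer with $6^kd\le1/5$. Summing over $r=d,6d,\dots,6^{k-1}d$ gives $kc\lambda\le L(1/5)\le CM$. Hence
$$
d>\tfrac15\,6^{-k-1}\ge c\,e^{-CM/\lambda}.
$$

Finally, a point of $\Gamma^+\cap\Gamma^-$ would be a limit of points of both phases. The distance bound, applied after rescaling a small ball around that point, rules this out. ∎

In particular, for $a\ge0$ we have $u(\cdot,0)\ge0$ near each point of $\Gamma^+$. There, by (2), the flux of $u-\lambda_+\rho$ is nonpositive and vanishes where $u>0$. This is the one-phase fractional obstacle problem with zero obstacle, so we recover the reduction stated in [1]. The same holds for $-u-\lambda_-\rho$ near $\Gamma^-$.

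## 5. Sharpness of the distance bounds

Let $0\le a<1$. It suffices to take $n=2$, since dummy variables can be added. On the closed upper half-plane use elliptic coordinates
$$
x+iy=\cosh(\xi+i\eta),\qquad \xi\ge0,\quad0\le\eta\le\pi,
$$
so that $y=\sinh\xi\,\sin\eta$ and $|X|^2=\sinh^2\xi+\cos^2\eta$. Put
$$
h=\int_0^\xi(\sinh t)^{-a}\,dt,\qquad
g=\int_\eta^{\pi/2}(\sin t)^a\,dt,\qquad
m=\int_0^{\pi/2}(\sin t)^a\,dt .
$$
Then $g_\xi=y^ah_\eta$ and $g_\eta=-y^ah_\xi$. The coordinates are conformal, so $g_x=y^ah_y$ and $g_y=-y^ah_x$. Hence there is a function $U$, continuous up to $y=0$, with
$$
U(0)=0,\qquad U_x=h,\qquad y^aU_y=g,\qquad\operatorname{div}(y^a\nabla U)=0 .
$$
Its trace vanishes on $[-1,1]$ and has the sign of $x$ elsewhere. Its flux lies in $[-m,m]$ and equals $\pm m$ for $\pm x>1$.

For $0<d<1/2$, the function
$$
u_d(X)=\frac{\lambda}{2m}\,d^{1-a}\,U(X/d)+\frac{\lambda_+-\lambda_-}{2}\,\rho(y)
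$$
therefore satisfies (2). By convexity of $J$, it is a minimizer. Its phases are $\{\pm x>d\}$, at distance $2d$ from each other.

If $a>0$, then $h$ is bounded, so $M\le C\lambda d^{-a}$. If $a=0$, then $h(X)=\xi\le\operatorname{arsinh}|X|$, so $M\le C\lambda\log(1/d)$. Thus these minimizers satisfy
$$
d\le C(1+M/\lambda)^{-1/a}\quad(a>0),\qquad d\le e^{-cM/\lambda}\quad(a=0),
$$
with $d$ arbitrarily small. Both bounds in (B) are therefore optimal up to the values of $c$ and $C$.
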